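\documentclass[twocolumn,prx,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\par\medskip\textit{#1.}---}
\newcommand{\pf}[1][Proof]{\par\smallskip\textit{#1.} }
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Page Entanglement on Every Cut of Sparse Neural Network States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A restricted Boltzmann machine (RBM) with a linear number of weights can be maximally entangled across contiguous cuts. A random pure state, by contrast, is almost maximally entangled across all of its exponentially many cuts at once. In this paper, we determine up to a constant factor how many weights an RBM needs to do the same. We prove that, for $N$ qubits and $2\le D\le N/4$, the smallest number of nonzero weights that brings the entanglement entropy within $D$ bits of its maximum on \textit{every} bipartition is $\Theta\{N[\log(N/D)/\log\log(N/D)]^2\}$. The lower bound allows arbitrary complex weights and any number of hidden neurons, and the matching construction has only $O(N)$ hidden neurons. We further show that $O[N(\log N/\log\log N)^2]$ weights suffice to reproduce the Marchenko-Pastur entanglement spectrum and the Page entropy, including its constant term, on all cuts simultaneously. In addition, we show that a second hidden layer reduces the cost of a bounded entropy deficit to $O(N)$ weights. The entanglement of the worst cut is thus a limiting factor for sparse RBMs, and it separates shallow from deep Boltzmann machines.
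\end{abstract}
\maketitle

\section{Introduction}

A variational wavefunction is useful only if it can hold the entanglement of the target state with a manageable number of parameters. For matrix product states this tradeoff is well understood: the entropy across a bond is at most the logarithm of the bond dimension, which explains why they suit area-law states \cite{Eisert}. Neural-network states \cite{Carleo} behave differently. Deng, Li, and Das Sarma \cite{Deng} proved an area law for short-range restricted Boltzmann machines (RBMs), and constructed long-range RBMs with $O(N)$ weights in which contiguous regions of the $N$ qubits are maximally entangled. They also observed numerically that RBMs with random weights stay well below the Page entropy \cite{Page} and show no trace of the Marchenko-Pastur spectrum \cite{MP}. They concluded that entanglement does not limit the efficiency of RBMs, and asked what does.

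Much has been learned since. Chen \textit{et al.} bounded the entropy of an RBM by the number of units that separate the two subsystems \cite{Chen}. Deep architectures were shown to be more expressive \cite{Gao,Levine}, and the entropy of feed-forward states was bounded in terms of the number of nonlinearities \cite{Paul}. Sun \textit{et al.} identified a regime in which fully connected random RBMs, with order $N^2$ weights, have maximal R\'enyi entropy to leading order in $N$, although they do not form state designs \cite{Sun}. The Hamiltonian phase states of Bostanci \textit{et al.} do form approximate designs \cite{Bostanci}. They can be read as RBMs, again with order $N^2$ weights. On the sparse side, circuits of constant depth on expander graphs give an ensemble-averaged volume law on every cut, with a coefficient that approaches the maximum as the depth grows \cite{Shou}. Near-maximal entanglement on many cuts at once has also been studied for Haar-random states \cite{Hayden}, for designs \cite{Guo}, and for random subset states \cite{Lin}. To our knowledge, none of these works determines the number of weights that such entanglement requires.

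In this paper, we determine this number. Since a long-range RBM has no intrinsic geometry, we ask for entanglement across all bipartitions. This is a much stronger demand than the one met in Ref.~\cite{Deng}, whose one-dimensional state has a balanced cut with at most three bits of entropy. We first prove that any RBM with $O(N)$ weights misses the maximal entropy by an extensive amount on some cut, and we give a lower bound on the number of weights for every allowed deficit (Theorem 1). We then construct RBMs that match this bound (Theorem 2). With $O[N(\log N/\log\log N)^2]$ weights, the optimal order, the construction has the entanglement spectrum and the Page entropy of a random pure state on every cut (Theorem 3). Finally, we show that the logarithmic overhead disappears when a second hidden layer is allowed (Theorem 4).

The function $N(\log N/\log\log N)^2$ is known in circuit complexity. G\'al, Hansen, Kouck\'y, Pudl\'ak, and Viola proved that it is the number of wires needed to encode a good error-correcting code in depth two \cite{Gal}, following work on depth-two superconcentrators \cite{RT}. We adapt their scale-by-scale counting and their sparse hashing matrices. The moment calculation uses nonbacktracking walks, as Feldheim and Sodin did for matrices with independent entries \cite{FS}. What we add is the connection to entanglement, the dependence on the deficit, and a way of turning the sparse matrices into a wavefunction whose spectrum can be controlled on all cuts, although its $2^N$ amplitudes are far from independent.

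\section{Neural-network connections and entanglement deficit: concepts and notations}

An RBM with $N$ visible spins $\sigma_j=\pm1$ and $M$ hidden spins $h_k=\pm1$ defines the amplitudes
\begin{align}
\Phi(\sigma)&=\sum_{h}e^{\sum_j a_j\sigma_j+\sum_k b_kh_k+\sum_{kj}W_{kj}h_k\sigma_j}\nonumber\\
&=e^{\sum_ja_j\sigma_j}\prod_{k=1}^M2\cosh\Big(b_k+\sum_jW_{kj}\sigma_j\Big),\label{eq:rbm}
\end{align}
where all parameters are complex and $\Phi$ is not identically zero. A nonzero $W_{kj}$ is a \textit{connection}, and $K$ denotes the number of connections. The degree of a neuron is the number of its connections. We often use the bits $x_j=(1-\sigma_j)/2$ in place of the spins.

A \textit{cut} is an arbitrary partition of the sites into $A$ and $B$ with $1\le|A|\le|B|$. We write
\[
d_A=2^{|A|},\qquad d_B=2^{|B|},\qquad \lambda=d_A/d_B\le1 .
\]
The R\'enyi entropy of the normalized reduced state is $S^A_\alpha=(1-\alpha)^{-1}\log\Tr\rho_A^\alpha$. It is nonincreasing in $\alpha$, with $S_0^A$ the logarithm of the Schmidt rank and $S_1^A$ the von Neumann entropy. We use $\log$ for the natural logarithm and $\lg$ for base two. The \textit{deficit} of a state is the number of bits missing on its worst cut,
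\begin{equation}
\Delta_\alpha=\max_{\text{cuts}}\big(|A|-S_\alpha^A/\log2\big).
\end{equation}
Our bounds are expressed through the function
\begin{equation}
f(\ell)=(\ell/\lg\ell)^2,\qquad \ell\ge2 .
\end{equation}

For a large Haar-random state, the eigenvalues of $d_A\rho_A$ follow the Marchenko-Pastur law \cite{MP}
\[
d\mu_\lambda=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi\lambda x}\,dx,\qquad x_\pm=(1\pm\sqrt\lambda)^2 ,
\]
supported on $[x_-,x_+]$. We let $\mu_0$ be the point mass at $1$. The identity $\int x\log x\,d\mu_\lambda=\lambda/2$ gives the Page entropy $|A|\log2-\lambda/2$ \cite{Page}.

\section{Entanglement deficit of sparse neural-network states}

We begin with the limitation. It rests on the following form of the separator bound of Ref.~\cite{Chen}.

\head{Lemma 1}Let $X\subseteq A$, and let $\mathcal H$ be a set of hidden neurons. Suppose that every hidden neuron outside $\mathcal H$ with a neighbor in $X$ has all its neighbors in $A$. Then $S_0^A\le(|A|-|X|+|\mathcal H|)\log2$.

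\pf Fix the visible spins in $A\setminus X$ and the hidden spins in $\mathcal H$, and sum over the other hidden spins. Each remaining factor in Eq.~(\ref{eq:rbm}) depends only on $X$ or only on $B$. Hence the state is a sum of $2^{|A|-|X|+|\mathcal H|}$ products across the cut.\done

As an example, the one-dimensional volume-law state of Ref.~\cite{Deng} has hidden neurons on the pairs $(j,j+1)$ and $(j,j+N/2)$. If $4$ divides $N$ and $A$ consists of the first and third quarters of the chain, only three neurons cross the cut. Taking $X=A$ gives $S_0^A\le3\log2$. A better choice of connections improves on this, but only to the extent allowed by the following theorem.

\head{Theorem 1}There is an absolute constant $c_1>0$ with the following property. Let $2\le D\le N/4$ and $\ell=\lg(N/D)$. Every RBM state with $\Delta_0\le D$, and hence every RBM state with $\Delta_\alpha\le D$ for some $\alpha\ge0$, has
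\begin{equation}
K\ge c_1Nf(\ell).\label{eq:lower}
\end{equation}

\pf Apply Lemma 1 to a cut with $|A|=\lfloor N/2\rfloor$, taking $X=A$ and letting $\mathcal H$ contain all hidden neurons of nonzero degree. This gives $K\ge\lfloor N/2\rfloor-D\ge N/8$, which proves the claim for bounded $\ell$. We may therefore assume that $\ell$ exceeds a large absolute constant. Suppose that $w=K/N\le f(\ell)/2200$. In particular $w\le\ell^2$. We will exhibit a cut with deficit greater than $D$.

First we choose a scale. Let $I=\lfloor\ell/(16\lg\ell)\rfloor\ge\ell/(17\lg\ell)$ and $k_i=D\ell^{7i}$ for $1\le i\le I$, so that $D\ell^7\le k_i\le N2^{-\ell/2}$. The $I$ intervals
\[
\big(N/(k_i\ell^3),\;N\ell^3/k_i\big]
\]
are disjoint. For some $i$, therefore, the hidden neurons whose degrees lie in the $i$th interval carry at most $wN/I$ connections. Put $k=k_i$. We call a hidden neuron narrow, middle, or wide according to whether its degree lies below, in, or above this interval. Counting connections shows that there are at most $wk/\ell^3\le k/\ell$ wide neurons and at most $wk\ell^3\le k\ell^5$ middle neurons.

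Next we find many sites that share their middle neurons. By Markov's inequality, at least $N/2$ sites have both degree at most $4w$ and at most
\[
b=\lfloor4w/I\rfloor\le\ell/(32\lg\ell)
\]
middle neighbors. Divide the middle neurons into at most $2\ell^7+1$ groups of size at most $k/\ell^2$. The middle neighbors of each of these $N/2$ sites lie in some collection of at most $b$ groups. There are at most $\ell^{8b}\le2^{\ell/4}$ collections, so one collection serves at least $N2^{-\ell/4-1}\ge2k$ sites. Let $X$ consist of $\lceil k\rceil$ of these sites. Let $\mathcal H$ consist of the neurons in this collection and all wide neurons. Then
\[
|\mathcal H|\le bk/\ell^2+k/\ell\le2k/\ell .
\]

Every hidden neuron outside $\mathcal H$ with a neighbor in $X$ is narrow. Together, these neurons touch at most
\[
2k\cdot4w\cdot N/(k\ell^3)\le8N/\ell
\]
sites. Since $8N/\ell+2k\le\lfloor N/2\rfloor$, we can place these sites and $X$ inside a set $A$ of size $\lfloor N/2\rfloor$. By Lemma 1 the deficit of this cut is at least $k-2k/\ell>D$, a contradiction.\done

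The proof uses nothing about the values of the weights or the number of hidden neurons. The bound is also stable under approximation. Suppose that a target state has $\Delta_2\le D$. Its fidelity with a state of Schmidt rank $\mathcal R$ is at most the sum of its $\mathcal R$ largest Schmidt weights, and hence at most $(\mathcal R\,2^{D-|A|})^{1/2}$. An RBM that reaches fidelity $2^{-D}$ with the target, in any product basis, therefore has $\Delta_0\le3D$. For $D\le N/12$ it obeys Eq.~(\ref{eq:lower}) with $3D$ in place of $D$.

\section{Page entanglement in sparse long-range neural-network states}

We now show that Theorem 1 is tight, and that RBMs of the minimal order of size can reproduce much more than the leading term of the entropy. Throughout, $c=2^{-23}$. We have made no attempt to optimize constants.

\head{Theorem 2}There is an absolute constant $c_2$ such that, for all sufficiently large $N$ and all $2\le D\le N/4$, some RBM state has
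\[
\Delta_2\le D,\qquad M\le c_2N,\qquad K\le c_2Nf\big(\lg(N/D)\big).
\]

Together with Theorem 1, this fixes the minimal number of connections up to a constant factor for every $0\le\alpha\le2$.

\head{Theorem 3}There is an absolute constant $c_3$ with the following property. For each integer $p\ge2$ there is a constant $C_p$ such that, for all sufficiently large $N$, some RBM state with $M\le C_pN$ and $K\le c_3Nf(\lg N)+C_pN$ satisfies
\begin{equation}
\Big|d_A^{\,n-1}\Tr\rho_A^n-\int x^nd\mu_\lambda\Big|\le C_p2^{-cN/4}\label{eq:moments}
\end{equation}
for every cut and every integer $1\le n\le p$. Moreover, given any function $\gamma(N)\to\infty$, there are RBM states with $M\le\gamma(N)N$ and $K\le2c_3Nf(\lg N)$ for large $N$ such that, uniformly over all cuts,
\begin{align}
S_1^A&=|A|\log2-\lambda/2+o(1),\label{eq:page}\\
S_\alpha^A&=|A|\log2+\frac{\log\int x^\alpha d\mu_\lambda}{1-\alpha}+o(1)\label{eq:renyi}
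\end{align}
for each fixed $\alpha>0$, $\alpha\ne1$.

\subsection{Construction of the states}

Our states have amplitudes of modulus one,
\begin{equation}
\psi(x)=\omega^{Q(x)}e^{ig(x)},\qquad\omega=e^{2\pi i/q},\label{eq:state}
\end{equation}
where $q>2^{21}$ is a fixed prime. The two factors have different tasks. The quadratic form $Q$ makes the states of one subsystem nearly orthogonal when they are conditioned on different configurations of the other, even if these differ in a single bit. The function $g$ cancels interference between configurations that differ in many bits.

Both factors are built from the following elementary device. Similar factorizations are standard in exact RBM constructions \cite{Gao,Lu}.

\head{Lemma 2}Let $\tau(x)=\sum_j\tau_jx_j$ have integer coefficients, and let $\mathcal F:\mathbb Z_n\to\mathbb C$ be not identically zero. Up to a constant, $\mathcal F(\tau(x))$ is an RBM amplitude with at most $n-1$ hidden neurons, each connected only to sites with $\tau_j\ne0$.

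\pf By interpolation, $\mathcal F(\tau(x))$ is a polynomial of degree less than $n$ in $\zeta=e^{2\pi i\tau(x)/n}$. It factors into a constant, a power of $\zeta$, and at most $n-1$ terms $1+t\zeta$ with $t\ne0$. Each term equals $e^{y/2}\,2\cosh(y/2)$, where $y=\log t+2\pi i\tau(x)/n$ is affine in the spins. The factors $e^{y/2}$ and the power of $\zeta$ are absorbed into the visible biases.\done

The form $Q$ uses a sparse matrix that detects differences of every size, in the manner of the range detectors of Ref.~\cite{Gal}. We write $|z|$ for the number of nonzero entries of a vector $z$.

\head{Lemma 3}Let $\ell\ge2$, let $k_0\ge1$ be an integer with $N/k_0\le2^{3\ell}$, and put $r=\max(256,\lceil\ell^{1/3}\rceil)$. There is a zero-one matrix $E$ with $N$ columns and at most $2N$ rows, divided into $J+1$ blocks of rows with $J\le3\ell/\lg r$, such that: (i) each column has $O[(J+1)^2]$ ones; (ii) for every $z\in\{0,\pm1\}^N$ with $|z|\ge k_0$, at least a fraction $\varphi=1/(4r^2)$ of the entries of $Ez$ in some block equal $\pm1$.

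\pf Block $0$ is the identity, which handles $|z|>N/r^2$. We include a block $i\ge1$ whenever $N/r^{i+1}\ge k_0$. It will handle the sizes $w=|z|$ with
\[
N/r^{i+2}<w\le N/r^{i+1}.
\]
These ranges cover all remaining $w\ge k_0$, and $J\le\lg(N/k_0)/\lg r$.

Block $i$ consists of $\nu_i=8(i+3)$ groups of $n_i=\lceil N/r^i\rceil\le2N/r^i$ rows. Each column has a single one in each group, placed uniformly and independently. Fix $w$ columns and reveal their $\nu_iw$ ones in turn. Each falls into an already occupied row with conditional probability at most $w/n_i\le1/r$. The probability that more than a quarter of them do so is at most
\[
2^{\nu_iw}r^{-\nu_iw/4}\le r^{-\nu_iw/8}=r^{-(i+3)w}.
\]
There are at most $(eN/w)^w\le(er^{i+2})^w$ sets of $w$ columns, and $\sum_{w\ge1}(e/r)^w<1$. We can thus fix the block so that this happens for no set with size in the range.

At least $\nu_iw/2\ge\nu_in_i/(4r^2)$ rows then meet the support of $z$ exactly once, and in these rows $Ez$ equals $\pm1$. This proves (ii). Each column has $1+\sum_{i\le J}\nu_i$ ones, and the number of rows is $N+\sum_i\nu_in_i\le2N$.\done

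We regard $E$ as a matrix over $\mathbb F_q$ and draw a matrix $R$ of the same shape with independent columns. To draw a column, start from zero. In each block, repeat the following step independently $\lceil8/\varphi\rceil$ times: choose a uniformly random row and add a uniformly random element of $\mathbb F_q$ to it. We set
\begin{equation}
Q(x)=(Ex)\cdot(Rx)\in\mathbb F_q .\label{eq:Q}
\end{equation}
Both $J+1$ and $r^2$ are $O(\ell/\lg\ell)$, so $E$ and $R$ have $O[f(\ell)]$ nonzero entries per column. For each row $\beta$,
\[
(Ex)_\beta(Rx)_\beta=4^{-1}\big[(Ex+Rx)_\beta^2-(Ex-Rx)_\beta^2\big].
\]
By Lemma 2, $\omega^Q$ is therefore an RBM amplitude with at most $4qN$ hidden neurons and $O[Nf(\ell)]$ connections.

To define $g$, fix an integer $p\ge2$ and put $T=16p/c$. Choose $\delta>0$, depending only on $p$, so small that
\begin{equation}
V=\sum_{k\le\delta N}\binom Nk\quad\text{satisfies}\quad V^T\le2^{cN/2}.\label{eq:V}
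\end{equation}
This is possible by the entropy bound on binomial sums. Let $L=T\log(2T)/(2\delta)$, and take $N\ge2L$. Independently of $R$, we set
\begin{equation}
g(x)=\sum_{h=1}^{2T^2N}\theta_h\chi_h(x),\qquad\chi_h(x)=\prod_{j\in\mathcal S_h}\sigma_j .
\end{equation}
The angles $\theta_h$ are uniform in $[0,2\pi)$, each set $\mathcal S_h$ contains each site with probability $L/N$, and all these choices are independent. This is a sparse version of the ensemble of Ref.~\cite{Bostanci}. By Lemma 2 with $n=2$, each term costs one hidden neuron. The total $\sum_h|\mathcal S_h|$ is binomial, and it is at most twice its mean $2T^2LN$ with probability $1-o(1)$.

With this probability, the state (\ref{eq:state}) thus has
\begin{equation}
M=O_p(N),\qquad K=O[Nf(\ell)]+O_p(N),\label{eq:size}
\end{equation}
where only the constants marked with $p$ depend on $p$.

\subsection{Cancellation of interference}

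The first estimate uses only the randomness of $R$, and only property (ii) of $E$.

\head{Lemma 4}For any fixed $g$, the following holds with probability at least $1-2^{-N/2}$. For every partition of the sites into $C$ and $C'$ with $|C'|\ge N/3$, and all $u,u'\in\{0,1\}^C$ at Hamming distance at least $k_0$,
\begin{equation}
\Big|2^{-|C'|}\sum_{v\in\{0,1\}^{C'}}\psi(u,v)\overline{\psi(u',v)}\Big|\le2^{-cN}.\label{eq:overlap}
\end{equation}

\pf Fix $C$, $u$, $u'$, and let $z$ be $u-u'$ padded with zeros. Writing $E_j$ and $R_j$ for columns, we have
\[
Q(u,v)-Q(u',v)=Q(u,0)-Q(u',0)+\sum_{j\in C'}v_j\xi_j,
\]
where $\xi_j=R_j\cdot Ez+E_j\cdot Rz$.

Condition on the columns $R_j$ with $j\in C$. This fixes $Q(u,0)$, $Q(u',0)$, and $Rz$, and leaves the $\xi_j$ independent. The variable $\xi_j$ is uniform in $\mathbb F_q$ if any of the rows drawn for column $j$ meets a nonzero entry of $Ez$. By Lemma 3(ii), this fails with probability at most $(1-\varphi)^{8/\varphi}\le e^{-8}$. Hence $|\E\,\omega^{t\xi_j}|\le e^{-8}$ whenever $t\not\equiv0\pmod q$.

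The overlap in Eq.~(\ref{eq:overlap}) has the form $\mathcal O=\E_v\,\eta(v)\omega^{v\cdot\xi}$, where $v$ is uniform and $\eta$ is a fixed function of modulus one. Let $s=2^{21}$ and expand $|\mathcal O|^{2s}$ using $2s$ independent copies of $v$. This gives
\[
\E_R|\mathcal O|^{2s}\le\E_{v^{(1)},\dots,v^{(2s)}}\prod_{j\in C'}\big|\E_R\,\omega^{t_j\xi_j}\big|,
\]
with $t_j=\sum_{i=1}^s(v_j^{(i)}-v_j^{(s+i)})$. The $t_j$ are independent and $|t_j|\le s<q$. Each vanishes with probability $\binom{2s}s4^{-s}\le(\pi s)^{-1/2}\le2^{-11}$. Therefore
\[
\E_R|\mathcal O|^{2s}\le(2^{-11}+e^{-8})^{|C'|}\le2^{-10N/3}.
\]
Since $2sc=1/2$, Markov's inequality bounds the probability of $|\mathcal O|>2^{-cN}$ by $2^{N/2-10N/3}$. There are at most $5^N$ triples $(C,u,u')$, and $5\cdot2^{1/2-10/3}<2^{-1/2}$.\done

For the second estimate, fix a cut and define
\[
U_{uv}=\frac{\psi(u,v)}{\sqrt{d_B}},\qquad G=UU^\dagger,\qquad H=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},
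\]
where $u$ and $v$ are configurations of $A$ and $B$. Then $G=d_A\rho_A$. Two configurations of the same subsystem are \textit{near} if their Hamming distance is at most $\delta N$, and \textit{far} otherwise. Each configuration is near at most $V$ configurations, itself included. We split $G=G_{\rm near}+G_{\rm far}$ entrywise accordingly.

A \textit{walk} $y_0,y_1,\dots,y_n$ alternates between configurations of $A$ and of $B$. Its weight is $\prod_iH_{y_{i-1}y_i}$. We call it \textit{nonbacktracking} if $y_{i+1}$ is far from $y_{i-1}$ for all $0<i<n$. Let $Y_n$ be the matrix whose $(y_0,y_n)$ entry is the total weight of the nonbacktracking walks of length $n$ with these endpoints. Thus $Y_0=1$ and $Y_1=H$. Let $\Pi$ project onto the $A$ block, and let $\|\cdot\|$ be the operator norm.

\head{Lemma 5}For any fixed $R$, with probability $1-o(1)$ every cut satisfies
\begin{align}
\|G_{\rm far}\|&\le2^{4N/T}\sqrt\lambda,\label{eq:far}\\
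|\Tr(\Pi Y_{2n})|&\le2^{3N/10}\qquad(1\le n\le p).\label{eq:nb}
\end{align}
The $o(1)$ term depends only on $N$ and $p$.

\pf We first show that an isolated configuration is averaged away. Take $t\le T$ full configurations $x^{(1)},\dots,x^{(t)}$ and signs $\epsilon_i$, and suppose that $x^{(1)}$ is at distance greater than $\delta N/T$ from all the others. Put $\Sigma_h=\sum_i\epsilon_i\chi_h(x^{(i)})$. For $i\ne1$,
\[
0\le\E\,\chi_h(x^{(1)})\chi_h(x^{(i)})\le(1-2L/N)^{\delta N/T}\le\frac1{2T}.
\]
Hence $\E[\epsilon_1\chi_h(x^{(1)})\Sigma_h]\ge1/2$. Since $|\Sigma_h|\le T$, the integer $\Sigma_h$ is nonzero with probability at least $1/(2T)$. Averaging over $\theta_h$ gives zero whenever $\Sigma_h\ne0$, so
\begin{equation}
\big|\E\,e^{i\sum_i\epsilon_ig(x^{(i)})}\big|\le\Big(1-\frac1{2T}\Big)^{2T^2N}\le2^{-TN}.\label{eq:isolated}
\end{equation}

Now consider a tuple of closed walks with prescribed lengths and $t\le T$ steps in total, each starting in $A$. There are at most $2^{TN}$ such tuples. On each side of the cut, link two visited configurations if their distance is at most $\delta N/T$, and call the connected components \textit{clusters}. Any two members of a cluster are near. The \textit{pattern} of the tuple is the resulting partition of its $t$ positions. There are at most $T^T$ patterns. A pattern with $n_A$ clusters in $A$ and $n_B$ clusters in $B$ is realized by at most $d_A^{n_A}d_B^{n_B}V^T$ tuples, as one sees by first choosing one member of each cluster.

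Form the simple graph whose vertices are the clusters and whose edges are the pairs of clusters joined by a step. Each step corresponds to a full configuration $(u,v)$. If some edge is used by only one step, the configuration of that step is at distance greater than $\delta N/T$ from those of all other steps, and Eq.~(\ref{eq:isolated}) applies. Consequently, the expected total weight of any fixed family of tuples has modulus at most
\begin{equation}
d_B^{-t/2}\big[1+T^TV^T\max d_A^{n_A}d_B^{n_B}\big].\label{eq:count}
\end{equation}
The maximum is over the patterns of the family in which every edge is used at least twice. Their graphs have at most $t/2$ edges.

To prove Eq.~(\ref{eq:far}), let $m=T/2$, which is even. The trace $\Tr\,G_{\rm far}^m$ is a sum over closed walks of $T$ steps in which cyclically consecutive $A$ configurations are far. Each $B$ cluster then has at least two neighbors, so $n_B\le m/2$. The graph is connected, so $n_A+n_B\le m+1$. Thus $d_A^{n_A}d_B^{n_B}\le d_A^{m+1}\lambda^{-m/2}$, and Eq.~(\ref{eq:count}) gives
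\[
\E\,\Tr\,G_{\rm far}^m\le2T^TV^Td_A\lambda^{m/2}.
\]
If Eq.~(\ref{eq:far}) fails, then $\Tr\,G_{\rm far}^m>2^{2N}\lambda^{m/2}$. By Markov's inequality this has probability at most $2T^TV^T2^{-3N/2}$.

To prove Eq.~(\ref{eq:nb}), expand $|\Tr(\Pi Y_{2n})|^4$ as a sum over four closed nonbacktracking walks, with $t=8n\le T$. Complex conjugation simply reverses a walk. In the cluster graph, each of these walks returns to its starting point without ever reversing a step immediately. This is impossible in a tree. Every component therefore contains a cycle and has no more vertices than edges, so $n_A+n_B\le4n$. Since $d_A\le d_B$, Eq.~(\ref{eq:count}) gives
\[
\E|\Tr(\Pi Y_{2n})|^4\le2T^TV^T .
\]
Hence Eq.~(\ref{eq:nb}) fails with probability at most $2T^TV^T2^{-6N/5}$.

By Eq.~(\ref{eq:V}), both failure probabilities remain $o(1)$ after summing over $n\le p$ and over the at most $2^N$ cuts.\done

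Since $R$ and $g$ are independent, Eqs.~(\ref{eq:size}), (\ref{eq:overlap}), (\ref{eq:far}), and (\ref{eq:nb}) hold together with probability $1-o(1)$. We fix such a sample. The rest of the argument is deterministic.

\subsection{Entropy on every cut}

\pf[Proof of Theorem 2]Take $p=2$, $\ell=\lg(N/D)$, and $k_0=1+\lfloor D/(8\ell)\rfloor$. Then $N/k_0\le8\ell2^\ell\le2^{3\ell}$, so Lemma 3 applies, and Eq.~(\ref{eq:size}) gives the stated size.

The number of strings of weight less than $k_0$ is $V_0=\sum_{k<k_0}\binom Nk$. We claim that $V_0\le2^{D-2}$. This is clear if $k_0=1$. Otherwise $D\ge8\ell\ge16$, and the bound $\sum_{j\le k}\binom Nj\le(eN/k)^k$, whose right side increases with $k\le N$, gives
\[
\lg V_0\le\frac D{8\ell}\lg(8e\ell2^\ell)\le\frac D2\le D-2 .
\]

We now estimate $d_A\Tr\rho_A^2=d_A^{-1}\sum_{u,u'}|G_{uu'}|^2$. All entries of $G$ have modulus at most one. By Lemma 4, the near pairs contribute at most $V_0+V2^{-2cN}=V_0+o(1)$. If $|A|<N/3$, then $\lambda\le2^{-N/3}$, and by Eq.~(\ref{eq:far}) the far pairs contribute at most $\|G_{\rm far}\|^2=o(1)$.

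If $|A|\ge N/3$, expand the sum over far pairs in closed walks $u,v,u',v',u$. The walks with $v$ far from $v'$ give $\Tr(\Pi Y_4)$. For the others, we add and subtract the walks in which both pairs are near. These have total absolute weight at most $d_Ad_BV^2/d_B^2\le V^2$. We obtain
\begin{multline*}
\sum_{u,u'\ \rm far}|G_{uu'}|^2\le|\Tr(\Pi Y_4)|+V^2\\
+\sum_{v,v'\ \rm near}|(U^\dagger U)_{vv'}|^2 .
\end{multline*}
The first two terms are $o(d_A)$ by Eqs.~(\ref{eq:nb}) and (\ref{eq:V}). By Lemma 4 with $C=B$, the last term is at most $d_B\lambda^2[V_0+o(1)]=d_A\lambda[V_0+o(1)]$.

In both cases $d_A\Tr\rho_A^2\le2V_0+o(1)\le2^D$ for large $N$, uniformly in the cut and in $D$. This is the statement $\Delta_2\le D$.\done

\subsection{Entanglement spectrum on every cut}

\pf[Proof of Theorem 3]Take $k_0=1$ and $\ell=\lg N$. The size follows from Eq.~(\ref{eq:size}). Implied constants below depend only on $p$. Put $\varepsilon=2^{-cN/2}$. Lemma 4 now covers all distinct pairs, so bounding row sums gives
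\begin{equation}
\|G_{\rm near}-1\|\le V2^{-cN}\le\varepsilon .\label{eq:near}
\end{equation}
If $|A|<N/3$, Eqs.~(\ref{eq:far}) and (\ref{eq:near}) give $\|G-1\|\le2\varepsilon$. The moments of $\mu_\lambda$ are $1+O(\lambda)$ with $\lambda\le2^{-N/3}$, so Eq.~(\ref{eq:moments}) follows.

Suppose now that $|A|\ge N/3$. The same two bounds show that
\[
\|H\|=\|G\|^{1/2}\le\Gamma\equiv2^{1+2N/T}.
\]
Define $Z_k$ like $Y_k$, but require $y_{i+1}$ to be \textit{near} $y_{i-1}$ for all $0<i<k$. Let $\iota_i$ be the indicator of this condition at position $i$. The telescoping identity
\[
\prod_{i=1}^{n-1}(1-\iota_i)=\sum_{k=1}^n(-1)^{k-1}\prod_{i=1}^{n-k-1}(1-\iota_i)\prod_{i=n-k+1}^{n-1}\iota_i
\]
yields the exact recursion
\begin{equation}
Y_n=\sum_{k=1}^n(-1)^{k-1}Y_{n-k}Z_k .\label{eq:rec}
\end{equation}

Here $Z_1=H$. The diagonal of $Z_2$ is the matrix $\Lambda$ that equals $1$ on the $A$ block and $\lambda$ on the $B$ block. Lemma 4 applies to both sides of the cut, so $\|Z_2-\Lambda\|\le\varepsilon$ as in Eq.~(\ref{eq:near}). For $3\le k\le2p$, a walk contributing to a given row of $Z_k$ has at most $d_B$ choices for its first step and at most $V$ for each later step. Its weight has modulus $d_B^{-k/2}$. Since $Z_k$ is Hermitian,
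\[
\|Z_k\|\le V^{k-1}d_B^{1-k/2}\le2^{cN/2-N/4}\le\varepsilon .
\]

We compare $Y_n$ with the solution of the ideal recursion
\[
\hat Y_n=\hat Y_{n-1}H-\hat Y_{n-2}\Lambda,\qquad\hat Y_0=1,\quad\hat Y_1=H .
\]
Induction in Eq.~(\ref{eq:rec}) gives first $\|Y_n\|=O(\Gamma^n)$ and then $\|Y_n-\hat Y_n\|=O(\varepsilon\Gamma^n)$ for $n\le2p$. Our choice of $T$ gives $\Gamma^{2p}=4^p2^{cN/4}$, so this error is $O(2^{-cN/4})$.

The $AA$ block of $\hat Y_{2n}$ has the form $P_n(G)$, and the $AB$ block of $\hat Y_{2n+1}$ has the form $\tilde P_n(G)U$. The polynomials satisfy $P_0=\tilde P_0=1$ and
\[
P_n=x\tilde P_{n-1}-P_{n-1},\qquad\tilde P_n=P_n-\lambda\tilde P_{n-1}.
\]
Eliminating $\tilde P_n$ gives $P_1=x-1$ and
\[
P_{n+1}=(x-1-\lambda)P_n-\lambda P_{n-1}\qquad(n\ge1).
\]
This is the standard recursion for the monic orthogonal polynomials of $\mu_\lambda$ (see, e.g., Ref.~\cite{FS}). In particular, $\int P_n\,d\mu_\lambda=0$ for $n\ge1$. On the other hand, Eq.~(\ref{eq:nb}) and $d_A\ge2^{N/3}$ give
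\[
|d_A^{-1}\Tr P_n(G)|\le2^{-N/30}+O(2^{-cN/4})
\]
for $1\le n\le p$. The monomial $x^n$ is a combination of $P_0,\dots,P_n$ with coefficients bounded uniformly in $\lambda\in[0,1]$, and the coefficient of $P_0$ is $\int x^nd\mu_\lambda$. This proves Eq.~(\ref{eq:moments}).

Finally, let $p=p(N)$ tend to infinity so slowly that $N$ is large enough for the first part of the theorem and $C_p\le\min\{\gamma(N),c_3f(\lg N)\}$. Take any sequence of cuts with $N\to\infty$, and pass to a subsequence on which $\lambda\to\lambda_*\in[0,1]$. By Eq.~(\ref{eq:moments}), all moments of the eigenvalue distribution of $G$ converge to those of $\mu_{\lambda_*}$. This measure has compact support, so the distributions converge weakly, and so do the averages of all continuous functions of polynomial growth. The same is true of $\mu_\lambda$. Applying this to $x\log x$ and $x^\alpha$, and using $\rho_A=G/d_A$, gives Eqs.~(\ref{eq:page}) and (\ref{eq:renyi}) along the subsequence. Since the sequence of cuts was arbitrary, the convergence is uniform.\done

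The absence of a Marchenko-Pastur spectrum in the numerics of Ref.~\cite{Deng} is therefore a feature of the ensemble sampled there. The RBM architecture itself can produce this spectrum, even when a vanishing fraction of the possible connections is present. Equation (\ref{eq:page}) also implies $\Delta_1<2$ for large $N$, so by Theorem 1 the number of connections in Theorem 3 has the optimal order.

\section{A linear-size recipe with two hidden layers}

The overhead in Theorem 1 arises because an RBM must compute each row of $Ex$ directly from the visible spins. A deep Boltzmann machine can reuse intermediate results. In such a machine, the first hidden layer is coupled both to the visible spins and to a second hidden layer, and both hidden layers are summed over. We use the circuit simulation of Gao and Duan \cite{Gao} and the following fact from coding theory \cite{Druk,Li}. For a fixed prime $q$, there are linear maps $E:\mathbb F_q^N\to\mathbb F_q^{O(N)}$, computable with $O(N)$ linear gates of fan-in two, such that at least a constant fraction $\varphi$ of the entries of $Ez$ are nonzero for every $z\ne0$.

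\head{Theorem 4}For each fixed $p\ge2$ and all sufficiently large $N$, a Boltzmann machine with two hidden layers and $O_p(N)$ neurons and connections satisfies Eq.~(\ref{eq:moments}) on every cut. In particular, it achieves $\Delta_2\le2$ with $O(N)$ connections.

\pf Use this map in Eq.~(\ref{eq:Q}), with a single block and $k_0=1$. The proofs of Lemmas 4 and 5 and of Eq.~(\ref{eq:moments}) are unchanged, and $R$ now has only $O(N)$ nonzero entries.

Store the value of each gate in $\lceil\lg q\rceil$ spins of the second hidden layer. For each gate, multiply the amplitude by the indicator that its stored value is the correct function of its inputs. For each nonzero $R_{\beta j}$, multiply by $\omega^{R_{\beta j}x_j(Ex)_\beta}$, reading $(Ex)_\beta$ from the stored value. Exactly one configuration of the second layer survives the sum, and it gives $\omega^{Q(x)}$.

Each of these $O(N)$ factors depends on a bounded number $n$ of bits. It is thus a function of the integer modulo $2^n$ that they encode, and Lemma 2 realizes it with a bounded number of first-layer neurons. The factor $e^{ig}$ costs $O_p(N)$ more. The last claim follows from $\int x^2d\mu_\lambda=1+\lambda\le2$.\done

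\section{Conclusion and outlook}

We have determined, up to a constant factor, the number of connections that an RBM needs to be nearly maximally entangled across every bipartition. A deficit of $D$ bits costs $\Theta\{Nf[\lg(N/D)]\}$ connections. A linear number of connections thus suffices for any fixed fraction of the maximal half-system entropy, while every subextensive deficit requires a superlinear number. At $\Theta[N(\log N/\log\log N)^2]$ connections, the Page curve and the Marchenko-Pastur law appear on all cuts at once. With two hidden layers, a bounded deficit costs only $\Theta(N)$ connections.

Several questions remain. Our construction is probabilistic and its constants are very large, so an explicit version that is useful at simulable sizes would be valuable. Any fixed number of moments is reproduced with $O(N)$ hidden neurons, but our proof of the limiting Page formula lets $M/N$ diverge, although arbitrarily slowly. We do not know whether this is necessary. The moment method also leaves the spectral edge and the level statistics undetermined. Finally, it would be interesting to know which physical states, such as those of all-to-all interacting systems at late times, have a subextensive deficit $\Delta_2$ on every cut. By Theorem 1, an RBM with a linear number of weights cannot approximate any of them.

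\end{document}
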